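\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\map}[1]{\mathrm{Map}(#1)}
\newcommand{\pmap}[1]{\mathrm{PMap}(#1)}
\newcommand{\cpmap}[1]{\mathrm{PMap}_c(#1)}
\newcommand{\clpmap}[1]{\overline{\mathrm{PMap}_c(#1)}}

\newtheorem{MThm}{Theorem}
\newtheorem{MCor}[MThm]{Corollary}
\newtheorem{Prob}[MThm]{Problem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\numberwithin{equation}{section}

\title{The abelianization of big pure mapping class groups modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aramayona, Patel and Vlamis computed the first integral cohomology of pure
mapping class groups in genus at least two, and asked for the abelianization of
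these groups. We compute the abelianization modulo torsion for every orientable
infinite-type surface with compact boundary. This gives the first cohomology in
every genus and with all torsion-free coefficients; in genus zero it answers a
question of Domat and Plummer. The part of the abelianization that continuous
homomorphisms do not see vanishes exactly when the surface has finitely many
ends, at least two of them accumulated by genus. For every other surface it is
$\prod_\N\Z/\bigoplus_\N\Z$ modulo torsion.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $S$ is a connected, orientable, second-countable surface of
infinite type whose boundary is compact and may be empty. Its pure mapping class
group $\pmap S$ consists of the orientation-preserving mapping classes that fix
every end and fix $\partial S$ pointwise. We write $\cpmap S$ for the subgroup of
compactly supported classes, and $A_S=\pmap S/\clpmap S$.

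Aramayona, Patel and Vlamis \cite[Theorem 4]{APV} proved that, in genus at least
two, every homomorphism $\pmap S\to\Z$ factors through $A_S$, and that
$H^1(\pmap S,\Z)$ is the separating homology $H_1^{sep}(\hat S,\Z)$ of the surface
obtained by filling in the planar ends and the boundary. They posed the problem
of computing the abelianizations of $\pmap S$ and $\clpmap S$
\cite[Problem 8]{APV}, which amounts to allowing arbitrary coefficients.

Both the genus and the coefficients have been studied since. Domat and Plummer
\cite{DP} showed that $H^1(\pmap S,\Z)$ vanishes for borderless surfaces of genus
one and is uncountable in genus zero, where they asked for an explicit
description. Domat \cite{Domat}, with Dickmann in the one-ended case, showed that
the abelianization of $\clpmap S$ contains a rational vector space of dimension
$2^{\aleph_0}$. Palmer and Wu \cite{PW} proved that the homology of this group is
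uncountable in every positive degree, and found a class of order ten in genus
two. These results exhibit subgroups of the abelianization. Our goal is to
identify the whole group, up to torsion.

For a topological group $\Gamma$, let $H_1(\Gamma)=\Gamma/[\Gamma,\Gamma]$. There
is an exact sequence
\begin{equation}\label{eq:ses}
0\to D(\Gamma)\to H_1(\Gamma)\to T(\Gamma)\to 0,
\end{equation}
where $T(\Gamma)=\Gamma/\overline{[\Gamma,\Gamma]}$ and
$D(\Gamma)=\overline{[\Gamma,\Gamma]}/[\Gamma,\Gamma]$. We write $M_\tf$ for the
quotient of an abelian group $M$ by its torsion subgroup, and we set
\[
\Pi=\textstyle\prod_\N\Z\big/\bigoplus_\N\Z .
\]

\begin{MThm}\label{thm:main}
Let $\Gamma$ be $\pmap S$ or $\clpmap S$.
\begin{enumerate}
\item If $\Gamma=\pmap S$ and $S$ has finitely many ends, of which $k\ge2$ are
accumulated by genus, then $H_1(\Gamma)=A_S\cong\Z^{k-1}$.
\item In all other cases $D(\Gamma)_\tf\cong\Pi$ and
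\[
H_1(\Gamma)_\tf\;\cong\;T(\Gamma)_\tf\oplus\Pi .
\]
Moreover, $D(\Gamma)$ is cotorsion, it contains a copy of $\Pi$ that is a direct
summand of $H_1(\Gamma)$, and it has $2^{\aleph_0}$ elements of order two.
\end{enumerate}
\end{MThm}

For example, the pure mapping class group of the ladder surface has
abelianization $\Z$, so all of Domat's classes die in it. For the Loch Ness
monster, the abelianization modulo torsion is $\Pi$.

To make Theorem \ref{thm:main} explicit we compute $T(\Gamma)$. The substantial
case is genus zero, for which we need some notation. Let $\Omega$ be the space of
ends of $S$ with one isolated point added for each boundary component. Let
$\Omega^{(2)}$ be the space of unordered pairs $\{x,y\}$ in $\Omega$, where $x=y$
is allowed, and put
\[
P=\Omega^{(2)}\ssm\big\{\{e,e\}: e\text{ is an end of }S\big\}.
\]
For a space $Z$, let $C(Z)$ be the group of all locally constant functions
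$Z\to\Z$. Let $R$ be the group of functions of the form
$\{x,y\}\mapsto u(x)+u(y)+c$, with $u\in C(\Omega)$ and $c\in\Z$. For a clopen set
$V\subset\Omega$, let $\chi_V$ be the indicator function of the set of pairs
contained in $V$.

\begin{MThm}\label{thm:top}
Let $S$ have genus $g$ and $r$ boundary components. Then
\[
T(\pmap S)\cong
\begin{cases}
C(P)/R\;\cong\;\prod_\N\bigoplus_\N\Z & \text{if } g=0,\\
\Z/12 & \text{if } g=1,\ r=0,\\
\Z^r & \text{if } g=1,\ r>0,\\
\Z/10 & \text{if } g=2,\\
A_S & \text{if } 3\le g\le\infty .
\end{cases}
\]
In genus zero, the Dehn twist about a curve that splits $\Omega$ into $V$ and
$\Omega\ssm V$ corresponds to $\chi_V$. The group $T(\clpmap S)$ equals
$T(\pmap S)$ if $g<\infty$ and is trivial if $g=\infty$.
\end{MThm}

By a \emph{measure} on $P$ we mean a finitely additive $\Z$-valued function $\mu$
on the clopen subsets of $P$ that vanishes on all clopen sets missing some fixed
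compact set. Call $\mu$ \emph{balanced} if $\int(u(x)+u(y))\,d\mu=0$ for every
$u\in C(\Omega)$. The following corollary removes the genus hypothesis from
\cite[Theorem 4]{APV} and answers the question of Domat and Plummer.

\begin{MCor}\label{cor:Z}
If $g=0$, then $H^1(\pmap S,\Z)$ is naturally isomorphic to the group of balanced
measures on $P$, and abstractly to $\bigoplus_\N\prod_\N\Z$. The class of $\mu$
takes the value $\int\chi_V\,d\mu$ on the twist about a curve cutting off $V$. If
$g=1$, then $H^1(\pmap S,\Z)\cong\Z^r$.
\end{MCor}

The classes found in \cite{DP} are the measures $(\delta_a-\delta_b)\times\nu$,
where $a,b$ are punctures and $\nu$ is a measure of total mass zero on the
remaining ends. Next we change the coefficients. We write $\Z_p$ for the $p$-adic
integers.

\begin{MCor}\label{cor:M}
Let $M$ be an abelian group with trivial $\Gamma$-action. In case (1) of Theorem
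\ref{thm:main}, $H^1(\Gamma,M)\cong M^{k-1}$. In case (2):
\begin{enumerate}[(a)]
\item if $M$ is torsion-free, then
$H^1(\Gamma,M)\cong\mathrm{Hom}(T(\Gamma),M)\oplus\mathrm{Hom}(\Pi,M)$;
\item every homomorphism $\Gamma\to M$ factors through $T(\Gamma)$ if and only if
$M$ contains no copy of $\Q$, $\Z/p$ or $\Z_p$, for any prime $p$.
\end{enumerate}
\end{MCor}

\begin{proof}
Only (b) needs an argument, and we use the facts recalled in Section
\ref{sec:cotorsion}. The image of $D(\Gamma)$ in $M$ is cotorsion, so if it is
nonzero it contains one of the listed groups. Conversely, each listed group is a
quotient of $\Pi$, and $H_1(\Gamma)$ retracts onto a copy of $\Pi$ inside
$D(\Gamma)$.
\end{proof}

In genus at least three, part (b) gives the exact range of coefficients for which
the factorization through $A_S$ in \cite{APV} remains true.

Let us describe the proof of Theorem \ref{thm:main}. Completeness of $\Gamma$
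forces $D(\Gamma)$ to be cotorsion, and torsion-free cotorsion groups are
classified by a list of cardinals. This way of recognizing $\Pi$ comes from the
homology of wild spaces \cite{EK,HH}; a splitting like ours appears for Peano
continua in \cite{CHKP}. To show that all the cardinals are as large as possible,
we record the large subsurface projections of a mapping class as a word, and
decode that word into an element of a free group. Projection complexes were first
applied to this problem by Domat \cite{Domat}. The decoding is a noncommutative
form of the counting functions of Brooks \cite{Brooks}; see \cite{BBFverbal} for
the use of such functions to obstruct divisibility. Part (1) rests on an infinite
swindle in the style of Mather \cite{Mather}. The usual infinite product need not
converge to a homeomorphism here, so we cut it into compact pieces and regroup
them.

We do not determine the torsion subgroup in case (2), so this part of
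\cite[Problem 8]{APV} remains open. We show that it contains the torsion subgroup
of $H_1(F^\N)$ for every finitely generated free group $F$. Even for that group,
the existence of $3$-torsion is listed as unknown in \cite{BFI}.

\begin{Prob}
Does every nonzero torsion element of $D(\Gamma)$ have order two?
\end{Prob}

\section{Preliminaries}

\subsection{Mapping class groups}\label{sec:mcg}

Fix compact connected subsurfaces $K_1\subset K_2\subset\cdots$ exhausting $S$,
each in the interior of the next, with $\partial S\subset K_1$. We require every
component of $S\ssm K_n$ to contain an end and to have a single curve as its
frontier. If $S$ has finite genus, then it has infinitely many ends, and we take
$K_1$ to have full genus and at least three complementary components. Let
$U_n<\pmap S$ consist of the classes with a representative that is the identity
on $K_n$. We use the following known facts.

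\begin{enumerate}[(M1)]
\item The groups $\pmap S$ and $\clpmap S$ are Polish
\cite[Corollary 2.5]{APV}. By the Alexander method, the $U_n$ are open and form a
neighborhood basis of the identity, and $U_n\cap\cpmap S$ is generated by the
twists about curves in $S\ssm K_n$.
\item The group $\cpmap S$ is the union of the images of the groups $\map{K_m}$.
The kernel of $\map{K_m}\to\pmap S$ is generated by the twists about those
boundary curves that bound once-punctured disks \cite[Theorem 3.18]{FM}.
\item For a finite-type surface of genus $g\ge1$ with $r$ boundary components, the
abelianization of the pure mapping class group does not depend on the number of
punctures. It is $\Z/12$ if $(g,r)=(1,0)$, $\Z^r$ if $g=1$ and $r>0$, $\Z/10$ if
$g=2$, and trivial if $g\ge3$ \cite[Theorem 5.1]{Korkmaz}. In particular,
$\cpmap S$ is perfect in genus at least three.
\item Let $k$ be the number of ends accumulated by genus. Then $A_S$ is trivial if
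$k\le1$ \cite[Theorem 4]{PV}. It is $\Z^{k-1}$ if $2\le k<\infty$, and
$\prod_\N\Z$ if $k$ is infinite \cite[Theorem 5]{APV}.
\end{enumerate}

A homeomorphism is \emph{supported in} a set $Z$ if it is the identity off $Z$.
Suppose that homeomorphisms $z_i$ fix $\partial S$ and are supported in relatively
compact sets which are pairwise disjoint and form a locally finite family. Then
$\prod z_i$ is a homeomorphism. Its class is the limit of the partial products,
and so lies in $\clpmap S$. We call such a product \emph{diagonal}.

\subsection{Cotorsion groups}\label{sec:cotorsion}

A reference for this subsection is \cite[\S\S38--42, 54]{Fuchs}. An abelian group
$M$ is \emph{cotorsion} if $\mathrm{Ext}(\Q,M)=0$. Then $\mathrm{Ext}(J,M)=0$ for
every torsion-free group $J$. Finite groups are cotorsion, and the class is closed
under quotients and extensions.

A torsion-free cotorsion group $M$ is algebraically compact: it is a direct
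summand of each group $M'$ in which it is \emph{pure}, meaning that
$M\cap mM'=mM$ for all $m$. Such a group has the form
$\Q^{(\kappa_0)}\oplus\prod_pM_p$, where $M_p$ is the $p$-adic completion of a
free $\Z_p$-module of rank $\kappa_p=\dim M/pM$. The group $\Pi$ is torsion-free
and cotorsion, and all its invariants $\kappa_0,\kappa_p$ equal $2^{\aleph_0}$
\cite{Balcerzyk}. The invariants are additive under direct sums, which gives the
following.

\begin{Lem}\label{lem:recognize}
If a torsion-free cotorsion group has cardinality at most $2^{\aleph_0}$ and
contains $\Pi$ as a pure subgroup, then it is isomorphic to $\Pi$. \qed
\end{Lem}

\subsection{Polish groups}

Every homomorphism from a Polish group to $\Z$ is continuous \cite{Dudley}. The
next lemma uses the same kind of limiting argument. Closely related statements
are proved in \cite{BS,HH}.

\begin{Lem}\label{lem:cotorsion}
If $\Gamma$ is a Polish group, then $D(\Gamma)$ is cotorsion.
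\end{Lem}

\begin{proof}
The group $\Q$ has a free resolution with generators $\epsilon_n$ and relations
$\epsilon_n-n\epsilon_{n+1}$, for $n\ge1$. So we must solve the system
$x_n=c_n+nx_{n+1}$ for any given $c_n\in D(\Gamma)$.

Fix a complete metric $d$ on $\overline{[\Gamma,\Gamma]}$. Given representatives
$g_1,\dots,g_m$ of $c_1,\dots,c_m$, put $y_{m+1,m}=1$ and
$y_{n,m}=g_n\,y_{n+1,m}^{\,n}$ for $n\le m$. The element $y_{n,m}$ depends
continuously on $g_m$, and equals $y_{n,m-1}$ when $g_m=1$. Every coset of
$[\Gamma,\Gamma]$ in its closure is dense there. We can therefore choose the $g_m$
inductively so that $d(y_{n,m},y_{n,m-1})<2^{-m}$ for all $n\le m$. The limits
$y_n=\lim_m y_{n,m}$ satisfy $y_n=g_ny_{n+1}^{\,n}$, and their classes solve the
system.
\end{proof}

\subsection{Subsurface projections}\label{sec:proj}

Let $\Gamma<\pmap S$. An \emph{overlapping family} is a $\Gamma$-invariant set
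$\bY$ of isotopy classes of essential subsurfaces, all annuli or all four-holed
spheres, such that the boundaries of any two distinct members intersect
essentially. The subsurface projection distances on such a family satisfy the
projection axioms; see \cite[\S5]{BBF} and, for infinite type,
\cite[\S3]{Domat}. By \cite[Theorem 4.1]{BBFS}, they can be changed by a bounded
amount to $\Gamma$-invariant functions
\[
d_Y\colon(\bY\ssm\{Y\})^2\to[0,\infty),\qquad Y\in\bY,
\]
which have the following properties for some $\theta>0$. We write $X\sim_YZ$ if
$d_Y(X,\cdot)=d_Y(Z,\cdot)$.

\begin{enumerate}[(P1)]
\item Each $d_Y$ is symmetric, satisfies the triangle inequality, and has
$d_Y(X,X)\le\theta$.
\item If $d_Y(X,Z)>\theta$, so that $X\neq Z$, then $X\sim_ZY$.
\item For all $X,Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$.
\end{enumerate}

Given $\kappa\ge2\theta$, let $\bY(X,Z)=\{Y\ne X,Z: d_Y(X,Z)>\kappa\}$. By
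\cite[Lemma 2.2 and Proposition 2.3]{BBFS}:

\begin{enumerate}[(P4)]
\item[(P4)] The set $\bY(X,Z)$ is totally ordered by declaring $Y<Y'$ when
$d_Y(X,Y')>\theta$. If $Y<Y'$, then $Y\sim_{Y'}X$ and $Y'\sim_YZ$. Exchanging $X$
and $Z$ reverses the order.
\end{enumerate}

Finally, suppose that $a$ is the twist about an annulus $Y$, or is supported in a
four-holed sphere $Y$ and is pseudo-Anosov there. Then $d_Y(X,a^kX)\to\infty$ as
$|k|\to\infty$, for each $X\neq Y$ \cite{MM}.

\section{Linking numbers and continuous homomorphisms}\label{sec:cont}

In this section $S$ has finite genus and $G=\pmap S$, so that $\cpmap S$ is dense
in $G$ by (M4). Put $T_n=G/[G,G]U_n$. For $m>n$, let $T_{n,m}$ be the quotient of
$H_1(\map{K_m})$ by the twists about curves in $K_m\ssm K_n$.

\begin{Lem}\label{lem:limits}
We have $T(G)=\varprojlim_nT_n$ and $T_n=\varinjlim_mT_{n,m}$.
\end{Lem}

\begin{proof}
The abelian group $T(G)$ is Polish, hence complete, and the images of the $U_n$
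form a basis of open subgroups. This proves the first equality.

By (M1) and (M2), the group $T_n'=\varinjlim_mT_{n,m}$ is the quotient of
$H_1(\cpmap S)$ by the image of $U_n\cap\cpmap S$. It maps onto $T_n$ by density.
Extend the quotient map $\cpmap S\to T'_n$ to $G$ by sending $f$ to the image of
any element of $fU_n\cap\cpmap S$. The extension is well defined and locally
constant, so by density it is a homomorphism. It kills $[G,G]U_n$ and induces an
inverse to $T_n'\to T_n$.
\end{proof}

\begin{Prop}\label{prop:positive}
If $1\le g<\infty$, then $T(G)\cong H_1(\map{\bar S})$, where $\bar S$ is the
compact surface obtained by filling in the ends of $S$.
\end{Prop}

\begin{proof}
Let $K_m^\circ$ be obtained from $K_m$ by gluing a once-punctured disk to each
component of $\partial K_m\ssm\partial S$. The twists about these components
vanish in $T_{n,m}$, and every curve in $K_m\ssm K_n$ bounds a disk in $\bar S$.
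We thus have surjections
\[
H_1(\pmap{K_m^\circ})\to T_{n,m}\to H_1(\map{\bar S}).
\]
By (M3) the outer groups are isomorphic and finitely generated, so both maps are
isomorphisms. The second map is compatible with changing $m$ and $n$, so Lemma
\ref{lem:limits} finishes the proof.
\end{proof}

Now let $g=0$. Let $P_n$ be obtained from $\Omega^{(2)}$ by removing $W^{(2)}$
whenever $W$ is the set of ends of a component of $S\ssm K_n$. The sets $P_n$ are
compact and open, and they increase to $P$. We also write $R$ for the restriction
of $R$ to any of these sets.

\begin{Prop}\label{prop:zero}
If $g=0$, then sending the twist about a curve cutting off $V$ to $\chi_V$ defines
isomorphisms $T_n\cong C(P_n)/R$ and $T(G)\cong C(P)/R$. As a topological group,
$T(G)$ is a countably infinite product of discrete copies of $\bigoplus_\N\Z$.
\end{Prop}

\begin{proof}
The choice of a side of the curve does not matter, because
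\[
(\chi_V-\chi_{\Omega\ssm V})(x,y)=1_V(x)+1_V(y)-1 .
\]

Let $\Omega_m$ be the set of boundary components of $K_m$. It is a finite quotient
of $\Omega$, and $\Omega=\varprojlim\Omega_m$. Choose $o\in\Omega_m$ and regard
$K_m$ as a disk with holes whose outer boundary is $o$. Then $\map{K_m}$ is the
framed pure braid group of the holes. Linking numbers and framings identify its
abelianization with the group of symmetric integer matrices indexed by
$\Omega_m\ssm\{o\}$. The twist about a curve enclosing a set $V$ of holes has
matrix $\chi_V$. The map
\[
F\mapsto\big(F(x,y)-F(x,o)-F(y,o)+F(o,o)\big)_{x,y\ne o}
\]
sends $C(\Omega_m^{(2)})$ onto this group of matrices. Its kernel is the group
$R_m$ of functions $u(x)+u(y)+c$ on $\Omega_m^{(2)}$. Hence
$H_1(\map{K_m})=C(\Omega_m^{(2)})/R_m$, with twists corresponding to the functions
$\chi_V$. Twists generate, so these identifications are compatible as $m$ grows,
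and
\[
\varinjlim H_1(\map{K_m})=C(\Omega^{(2)})/R .
\]

Let $W$ be the set of ends of a component of $S\ssm K_n$. The curves in this
component cut off exactly the clopen subsets $V$ of $W$. The corresponding
functions $\chi_V$ span $C(W^{(2)})$: for disjoint $V$ and $V'$, the function
$\chi_{V\cup V'}-\chi_V-\chi_{V'}$ is the indicator of the pairs with one point in
each. Lemma \ref{lem:limits} now gives $T_n=C(P_n)/R$.

To pass to the limit, we construct a left inverse of the restriction map
$R\to C(P_1)$. The elements of $R$ are the functions $u(x)+u(y)$, where
$u\colon\Omega\to\frac12\Z$ is locally constant and is constant modulo $\Z$.
Choose ends $e_1,e_2,e_3$ in distinct components of $S\ssm K_1$, and let $W$ be
the set of ends of the component containing $e_1$. Given $F\in C(P_1)$, solve
$t_i+t_j=F(e_i,e_j)$ for $i\neq j$. The numbers $t_1,t_2,t_3$ lie in $\frac12\Z$
and are congruent modulo $\Z$. Put
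\[
u_F(x)=\begin{cases}F(x,e_1)-t_1&\text{if }x\notin W,\\
F(x,e_2)-t_2&\text{if }x\in W.\end{cases}
\]
If $F=u(x)+u(y)$ on $P_1$, then $u_F=u$. So $F\mapsto u_F(x)+u_F(y)$ is a left
inverse. Let $C_0\subset C(P_1)$ be its kernel. Compatibly with restriction, we
obtain
\[
C(P_n)/R\cong C_0\times\prod_{j<n}C(P_{j+1}\ssm P_j),\qquad
C(P)/R\cong C_0\times\prod_{j\ge1}C(P_{j+1}\ssm P_j).
\]
Therefore $T(G)=\varprojlim T_n=C(P)/R$.

Each factor is a countable free abelian group, since this is true of $C(Z)$ for
every compact, metrizable, totally disconnected space $Z$. Now $S$ has a
non-isolated end. The component of $S\ssm K_j$ containing it has infinitely many
ends, and for infinitely many $j$ these ends are separated by $K_{j+1}$. For such
$j$ the set $P_{j+1}\ssm P_j$ is infinite, so its factor has infinite rank.
Grouping consecutive factors proves the last statement.
\end{proof}

\section{Words and discontinuous homomorphisms}\label{sec:words}

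Let $\bY$ be an overlapping family for $\Gamma$, and let $\kappa\ge2\theta$. Write
$w(X,Z)$ for the finite word whose letters are the numbers $d_Y(X,Z)$, as $Y$ runs
in order through $\bY(X,Z)$. Then $w(fX,fZ)=w(X,Z)$ for $f\in\Gamma$, and $w(Z,X)$
is the reverse $\overline{w(X,Z)}$ of $w(X,Z)$. The next two lemmas are versions
of \cite[Lemmas 3.6 and 2.4]{BBFS} that keep track of the letters.

\begin{Lem}\label{lem:tripod}
For $X_0,X_1,X_2\in\bY$ there are words $u_0,u_1,u_2$ such that, for $i\ne j$, we
have $w(X_i,X_j)=u_i\,m_{ij}\,\overline{u_j}$ with $m_{ij}$ of length at most
three.
\end{Lem}

\begin{proof}
For $\{i,j,k\}=\{0,1,2\}$, let $I_i$ be the set of $Y\notin\{X_0,X_1,X_2\}$ with
$X_j\sim_YX_k$ and $d_Y(X_i,X_j)>\kappa$. It lies in both $\bY(X_i,X_j)$ and
$\bY(X_i,X_k)$, and it inherits the same order and the same letters from each. Let
$u_i$ be the resulting word. By (P1), the sets $I_i$ are pairwise disjoint. We
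claim:
\begin{quote}
if $Y'<Y$ in $\bY(X_i,X_j)$, $Y\ne X_k$ and $d_Y(X_i,X_k)>\theta$, then
$Y'\in I_i$.
\end{quote}
Indeed, $Y'\sim_YX_i$ by (P4), so $d_Y(X_k,Y')>\theta$. Then $Y'\ne X_k$, and (P2)
and (P4) give $X_k\sim_{Y'}Y\sim_{Y'}X_j$.

By the claim, $I_i$ is an initial segment of $\bY(X_i,X_j)$. By symmetry, $I_j$ is
a final segment. Suppose that $Y'<Y<Y''$ lie in neither segment and that
$Y\ne X_k$. Since $d_Y(X_i,X_j)>2\theta$, one of $d_Y(X_i,X_k)$ and $d_Y(X_j,X_k)$
exceeds $\theta$. The claim then puts $Y'$ in $I_i$ or $Y''$ in $I_j$, a
contradiction. So at most three elements lie between the two segments.
\end{proof}

\begin{Lem}\label{lem:path}
Let $Y_0,\dots,Y_{m+1}\in\bY$. Suppose that $Y_j\ne Y_{j+1}$ and
$\bY(Y_j,Y_{j+1})=\emptyset$ for $0\le j\le m$, and that
$\ell_j=d_{Y_j}(Y_{j-1},Y_{j+1})$ exceeds $\kappa$ for $1\le j\le m$. Then
$w(Y_0,Y_{m+1})=(\ell_1,\dots,\ell_m)$.
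\end{Lem}

\begin{proof}
For $i<j$ we have $Y_i\ne Y_j$ and $Y_i\sim_{Y_j}Y_{j-1}$, by induction on $j$.
Indeed, this statement gives $d_{Y_j}(Y_i,Y_{j+1})=\ell_j>\theta$, and then (P2)
gives the statement for $j+1$. Symmetrically, $Y_k\sim_{Y_j}Y_{j+1}$ for $k>j$.
Thus $d_{Y_j}(Y_i,Y_k)=\ell_j$ whenever $i<j<k$. It follows that
$Y_1<\dots<Y_m$ lie in $\bY(Y_0,Y_{m+1})$ and carry the stated letters.

Let $Y$ differ from all the $Y_j$. For $1\le j\le m$, one of $d_{Y_j}(Y_0,Y)$ and
$d_{Y_j}(Y_{m+1},Y)$ exceeds $\theta$. By (P2), either $Y_j\sim_YY_0$ or
$Y_j\sim_YY_{m+1}$. Hence some $j\in\{0,\dots,m\}$ has $Y_j\sim_YY_0$ and
$Y_{j+1}\sim_YY_{m+1}$. Then $d_Y(Y_0,Y_{m+1})=d_Y(Y_j,Y_{j+1})\le\kappa$.
\end{proof}

Let $F_n$ be the free group on $x_1,\dots,x_n$.

\begin{Prop}[Definition of $s$ and $q$]\label{prop:code}
Let $A,B\in\bY$ be distinct, and let $a,b\in\Gamma$ fix $A,B$, respectively.
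Suppose that $d_A(B,a^kB)$ and $d_B(A,b^kA)$ tend to infinity with $|k|$. For each
$n$ there are a homomorphism $s\colon F_n\to\langle a,b\rangle$ and a function
$q\colon\Gamma\to F_n$ such that:
\begin{enumerate}
\item $q(f)$ depends only on $fA$;
\item $q(f)q(g)q(fg)^{-1}$ is conjugate to a word of length at most $12$, for all
$f,g\in\Gamma$;
\item $q\circ s$ is the identity.
\end{enumerate}
\end{Prop}

\begin{proof}
By (P3), we can choose $\kappa\ge2\theta$ so that $\bY(A,B)=\emptyset$. Write
$\ell(a^k)=d_A(B,a^kB)$ and $\ell(b^k)=d_B(A,b^kA)$. By invariance, these numbers
do not change when $k$ is replaced by $-k$. After replacing $a$ and $b$ by powers,
they exceed $\kappa$ for all $k\ne0$. Choose positive exponents $k_i,l_i$, for
$1\le i\le n$, so that the $2n$ numbers
\[
\alpha_i=\ell(b^{k_i}),\qquad\beta_i=\ell(a^{l_i})
\]
are distinct and are larger than $\ell(a^j)$ and $\ell(b^j)$ for all
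$0<|j|\le n$. Define
\[
s(x_i)=a^i\,b^{k_i}a^{l_i}\,b^i .
\]
Put $\lambda(\alpha_i,\beta_i)=x_i$ and $\lambda(\beta_i,\alpha_i)=x_i^{-1}$, and
let $\lambda$ be $1$ on all other pairs of numbers. For a word
$u=(t_1,\dots,t_m)$, let
\[
\Lambda(u)=\lambda(t_1,t_2)\lambda(t_2,t_3)\cdots\lambda(t_{m-1},t_m).
\]
Then $\Lambda(\bar u)=\Lambda(u)^{-1}$. Define $q(f)=\Lambda(w(A,fA))$, so that
(1) holds.

For (2), apply Lemma \ref{lem:tripod} to $(X_0,X_1,X_2)=(A,fA,fgA)$. It gives
$\Lambda(w(X_i,X_j))=\Lambda(u_i)\epsilon_{ij}\Lambda(u_j)^{-1}$, where
$\epsilon_{ij}$ has length at most four. Since $w(X_1,X_2)=w(A,gA)$,
\[
q(f)q(g)q(fg)^{-1}
=\Lambda(u_0)\,\epsilon_{01}\epsilon_{12}\epsilon_{02}^{-1}\,\Lambda(u_0)^{-1}.
\]

For (3), let $v\in F_n$ be a nonempty reduced word. Write out $s(v)$ and merge
adjacent powers of the same element. Merging occurs only at subwords
$x_ix_j^{-1}$ and $x_i^{-1}x_j$ with $i\ne j$, where it produces $b^{i-j}$ and
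$a^{j-i}$. So $s(v)=z_1\cdots z_m$ is an alternating product of nonzero powers of
$a$ and $b$. The middle pairs $(b^{k_i}a^{l_i})^{\pm1}$ survive. All other
syllables have exponent at most $n$ in absolute value, and each middle pair has
such a syllable on either side. Hence $\Lambda(\ell(z_1),\dots,\ell(z_m))=v$, and
this remains true if the first letter, the last letter, or both are deleted.

Let $C_0,\dots,C_{m+1}$ alternate between $A$ and $B$, where for $1\le j\le m$ we
have $C_j=A$ exactly when $z_j$ is a power of $a$. Put $Y_0=C_0$ and
$Y_j=z_1\cdots z_{j-1}C_j$ for $j\ge1$. Then
$\{Y_j,Y_{j+1}\}=z_1\cdots z_j\{A,B\}$ and
$d_{Y_j}(Y_{j-1},Y_{j+1})=\ell(z_j)$. Also $A\in\{Y_0,Y_1\}$ and
$s(v)A\in\{Y_m,Y_{m+1}\}$. Lemma \ref{lem:path}, applied to the part of the
sequence from $A$ to $s(v)A$, gives $q(s(v))=v$.
\end{proof}

Let $L$ denote the Loch Ness monster, the borderless surface of infinite genus
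with one end.

\begin{Lem}\label{lem:families}
Let $\Gamma$ be as in case (2) of Theorem \ref{thm:main}, with $S\neq L$. Outside
any compact set there is a compact subsurface $Q$ with the following property.
There are $\bY,A,B,a,b$ as in Proposition \ref{prop:code} such that $A\subset Q$,
and $a,b$ are supported in $Q$ and lie in $[\Gamma,\Gamma]$.
\end{Lem}

\begin{proof}
In each of two cases we choose $Q$, $A$ and $a$, and show that the orbit
$\bY=\Gamma A$ is an overlapping family. We then take a twist $t$ about a curve in
$Q$ that meets $\partial A$ essentially, and set $B=tA$ and $b=tat^{-1}$.

\emph{Case 1: $S$ has infinitely many ends.} For every $m$, some component of
$S\ssm K_m$ has infinitely many ends. It contains at least eight components of
$S\ssm K_{m'}$ when $m'$ is large. Inside it, connect the frontiers of seven of
these by six disjoint arcs in $K_{m'}$, and let $Q$ be a regular neighborhood of
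the union. Then $Q$ is an eight-holed sphere with eight complementary components,
each containing an end. Let $A\subset Q$ be a four-holed sphere each of whose
boundary curves cuts off two components of $\partial Q$. Let $a$ be a
pseudo-Anosov element of the commutator subgroup of $\map A$, such as the
commutator of two twists about curves that meet twice.

The complement of $A$ partitions the ends into nonempty sets $E_1,\dots,E_4$.
Every $A'\in\Gamma A$ induces the same partition, because $\Gamma$ is pure.
Suppose that $\partial A'$ is disjoint from $\partial A$. An essential
nonperipheral curve in $A$ has two of the $E_i$ on each side, so it is not a
component of $\partial A'$. After an isotopy, $A$ therefore lies in $A'$ or in a
component of $S\ssm A'$. In the second situation, $A'$ and its other three
complementary components lie in a single component of $S\ssm A$. That component
would contain three of the $E_i$, which is impossible. So $A\subset A'$, and the
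two four-holed spheres are isotopic.

\emph{Case 2: $S$ has finitely many ends.} Then some end $e$ is accumulated by
genus, and $\Gamma=\clpmap S$ by (M4). Choose a curve $\alpha$ cutting off a small
neighborhood of $e$ that contains no other end and misses $\partial S$. Let $Q$ be
the union of two two-holed tori meeting along $\alpha$. Let $A$ be an annulus
about $\alpha$, and let $a$ be the twist about $\alpha$. By (M3),
$a\in[\Gamma,\Gamma]$.

Suppose that $f\in\Gamma$ and that $f\alpha$ is disjoint from $\alpha$. By density
we may take $f$ to be supported in some $K_m$ containing $\alpha$. One boundary
curve $c$ of $K_m$ faces $e$. As $S\ne L$, there is at least one other when $m$ is
large. Both $\alpha$ and $f\alpha$ separate $c$ from all the other boundary
curves, so their sides containing $c$ are nested. These sides are homeomorphic via
$f$, so they differ by an annulus. Thus $f\alpha$ is isotopic to $\alpha$; compare
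\cite[\S4]{Domat}.
\end{proof}

\begin{Prop}[Definition of $\iota$]\label{prop:lower}
Let $\Gamma$ be as in case (2) of Theorem \ref{thm:main}.
\begin{enumerate}
\item There are a torsion-free abelian group $J$ and homomorphisms
$\iota\colon\Pi\to D(\Gamma)$ and $\psi\colon H_1(\Gamma)\to J$ such that
$\psi\circ\iota$ is injective with pure image.
\item For every finitely generated free group $F$, the group $D(F^\N)$ embeds in
$D(\Gamma)$. Here $F^\N$ has the product topology.
\end{enumerate}
\end{Prop}

\begin{proof}
We first dispose of $L$, following the appendix of \cite{Domat}. Let $L'$ be $L$
with one puncture. By the Birman exact sequence, $\pmap{L'}\to\pmap L$ is onto and
its kernel consists of point pushes. These lie in the perfect group $\cpmap{L'}$.
So the two groups have the same $H_1$, which for both equals $D$ by (M3) and (M4).
We may therefore assume that $S\ne L$.

By Lemma \ref{lem:families}, choose pairwise disjoint subsurfaces
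$Q_n\subset S\ssm K_n$, with associated data $\bY_n,A_n,B_n,a_n,b_n$. Proposition
\ref{prop:code} gives maps $s_n\colon F_n\to[\Gamma,\Gamma]$ and
$q_n\colon\Gamma\to F_n$. Put $\cF=\prod_nF_n$. Diagonal products define a
homomorphism
\[
\sigma\colon\cF\to\overline{[\Gamma,\Gamma]},\qquad
\sigma((v_n))=\prod_ns_n(v_n).
\]
For $v=(v_n)$ we have $\sigma(v)A_n=s_n(v_n)A_n$, and hence $q_n(\sigma(v))=v_n$.

For $u\in F_n$, let $\|u\|$ be the least number of factors needed to write $u$ as
a product of commutators and of conjugates of the $x_i^{\pm1}$. Let $\cF_b<\cF$
consist of the sequences of bounded norm. It contains $[\cF,\cF]$. The constant
$12$ in Proposition \ref{prop:code} does not depend on $n$, so $f\mapsto(q_n(f))$
induces a homomorphism
\[
\bar q\colon H_1(\Gamma)\to\cF/\cF_b,\qquad\text{with }\
\bar q([\sigma(v)])=v\cF_b .
\]

(1) Let $J$ be the quotient of $\prod_n\Z^n$ by the sequences of bounded
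$\ell^1$-norm. It is torsion-free. Abelianizing each $F_n$ gives a map
$\cF/\cF_b\to J$, and we let $\psi$ be its composition with $\bar q$. For an
integer sequence $k=(k_n)$, put
\[
\iota(k)=\Big[\prod_ns_n(x_1\cdots x_n)^{k_n}\Big]\in D(\Gamma).
\]
This homomorphism vanishes on finitely supported sequences, so it is defined on
$\Pi$. The $n$th coordinate of $\psi\iota(k)$ is $(k_n,\dots,k_n)\in\Z^n$.

Suppose that $\psi\iota(k)\in mJ$ for some $m\ge0$. Then the $\ell^1$-distance
from $(k_n,\dots,k_n)$ to $m\Z^n$ is bounded. This distance is at least $n$ unless
$k_n\in m\Z$. So $k_n\in m\Z$ for all large $n$, that is, $k\in m\Pi$. The case
$m=0$ gives injectivity, and the other cases give purity.

(2) An element $u\in[F_n,F_n]$ has commutator length at most $\|u\|$. Indeed, in a
factorization of $u$, the conjugates of $x_i$ and of $x_i^{-1}$ occur equally
often. The factors can be reordered at the cost of conjugating them, and a
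conjugate of $x_i$ times a conjugate of $x_i^{-1}$ is a commutator.

The group $D(\cF)$ is the quotient of $\prod[F_n,F_n]$ by the sequences of bounded
commutator length. If $v\in\prod[F_n,F_n]$ and $\sigma(v)\in[\Gamma,\Gamma]$, then
applying $\bar q$ shows that $v\in\cF_b$. By the previous paragraph, $v$ is
trivial in $D(\cF)$. So $\sigma$ embeds $D(\cF)$ in $D(\Gamma)$. Finally, $F^\N$
is a continuous retract of $\cF$, because $F$ is a retract of $F_n$ for large $n$.
Hence $D(F^\N)$ embeds in $D(\cF)$.
\end{proof}

\section{Shifts and commutators}\label{sec:shift}

In this section $S$ has finitely many ends, at least two of which are accumulated
by genus, and $G=\pmap S$. For large $n$, the closure of each component of
$S\ssm K_n$ is either a once-punctured disk or a chain
$N=N_0\cup N_1\cup\cdots$ of two-holed tori. Fix such a chain $N$. The first lemma
is a standard fragmentation; compare \cite{Dickmann}.

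\begin{Lem}\label{lem:fragment}
Every homeomorphism $f$ supported in $N$ is a product of two diagonal products
whose factors are supported in $N$.
\end{Lem}

\begin{proof}
Let $\delta_n=N_{n-1}\cap N_n$. Choose $n_1<n_2<\cdots$ so that the sets
$\delta_{n_j}\cup f(\delta_{n_j})$ lie in the interiors of pairwise disjoint
finite subchains $Q_j$. The curves $\delta_{n_j}$ and $f(\delta_{n_j})$ cobound
surfaces of the same genus with $\partial N$. By the change of coordinates
principle, some $a_j$ supported in $Q_j$ agrees with $f$ on $\delta_{n_j}$. Then
$(\prod a_j)^{-1}f$ fixes every $\delta_{n_j}$ pointwise. It is the diagonal
product of its restrictions to the components of $N\ssm\bigcup\delta_{n_j}$.
\end{proof}

\begin{Lem}\label{lem:swindle}
If $f=\prod a_j$ is a diagonal product with factors supported in $N$, then
$f\in[G,G]$.
\end{Lem}

\begin{proof}
Let $\tau\colon N\to N$ be an orientation-preserving embedding with
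$\tau(N_j)=N_{j+1}$, and let $S'$ be the closure of $S\ssm N$. The surface $S'$
has infinite genus, because $S$ has a second end accumulated by genus. By the
classification of surfaces, there is a homeomorphism $S'\to S'\cup N_0$ that fixes
the ends and $\partial S$, and that agrees with $\tau$ on $\partial N$. Gluing it
to $\tau$ gives a homeomorphism $h$ representing an element of $G$, and the sets
$h^k(N)$ leave every compact set as $k\to\infty$.

Write $z'=hzh^{-1}$ for any homeomorphism $z$. Define compactly supported
homeomorphisms
\begin{gather*}
f_m=a_1\cdots a_m,\qquad e_m=h^mf_mh^{-m},\\
c_m=f_m\,(hf_mh^{-1})\cdots(h^{m-1}f_mh^{1-m}).
\end{gather*}
They satisfy
\begin{equation}\label{eq:swindle}
f_m=c_m\,e_m\,(c_m')^{-1}.
\end{equation}
On a given compact set, the maps $h^kf_mh^{-k}$ are the identity for all large
$k$, uniformly in $m$. Also, $f_m$ eventually agrees with $f$ on each compact set.
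Consequently, on each compact set, $e_m$ is eventually the identity, and $f_m$,
$c_m$ and $c_m'$ are eventually independent of $m$.

Choosing indices and sets alternately, we can pass to a subsequence, relabelled by
$i\ge1$, and find increasing compact sets $L_i\supset K_i$ such that:
\begin{itemize}
\item $f_i,c_i,c_i',e_i$ are supported in $L_i$;
\item for $j>i$, the restrictions of $f_j,c_j,c_j'$ to $L_i$ do not depend on $j$,
and $e_j$ is the identity on $L_i$.
\end{itemize}
For $i\le0$, let $L_i=\emptyset$ and let all these maps be the identity. Put
$g_i=f_{i-1}^{-1}f_i$ and $v_i=c_{i-1}^{-1}c_i$. Then $g_i,v_i,v_i'$ are supported
in $L_i\ssm L_{i-2}$, and $e_i$ is supported in $L_i\ssm L_{i-1}$. By
\eqref{eq:swindle},
\[
g_i=c'_{i-1}\;e_{i-1}^{-1}v_ie_i(v_i')^{-1}\;(c'_{i-1})^{-1}.
\]
Now $c'_{i-1}=c'_{i-2}v'_{i-1}$. The map $c'_{i-2}$ is supported in $L_{i-2}$, so
it commutes with $g_i$. Therefore
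\begin{equation}\label{eq:local}
g_i=v'_{i-1}\;e_{i-1}^{-1}v_ie_i(v_i')^{-1}\;(v'_{i-1})^{-1}.
\end{equation}

Every term of \eqref{eq:local} is supported in $L_i\ssm L_{i-3}$. As $i$ runs
through a residue class $\rho$ modulo $3$, these sets are pairwise disjoint and
locally finite. Let $\mathbf g_\rho,\mathbf v_\rho,\mathbf e_\rho\in G$ be the
diagonal products of the $g_i,v_i,e_i$ over $i\equiv\rho$. Multiplying the
identities \eqref{eq:local} gives
\[
\mathbf g_\rho=\mathbf v'_{\rho-1}\;\mathbf e_{\rho-1}^{-1}\mathbf v_\rho
\mathbf e_\rho(\mathbf v_\rho')^{-1}\;(\mathbf v'_{\rho-1})^{-1}.
\]
Since $\mathbf v'_\rho$ is conjugate to $\mathbf v_\rho$ in $G$, we get
$[\mathbf g_\rho]=[\mathbf e_\rho]-[\mathbf e_{\rho-1}]$ in $H_1(G)$. The $g_i$
are the products of consecutive blocks of the $a_j$, so
$f=\mathbf g_0\mathbf g_1\mathbf g_2$. Summing over $\rho$ gives $[f]=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:top}}

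\begin{proof}[Proof of Theorem \ref{thm:top}]
In finite genus, $\clpmap S=\pmap S$, and the theorem follows from Propositions
\ref{prop:positive} and \ref{prop:zero} together with (M3). In infinite genus,
$\cpmap S$ is perfect. So $T(\clpmap S)=0$, and the closure of the commutator
subgroup of $\pmap S$ contains $\clpmap S$. The two subgroups are equal because
$A_S$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
By Dudley's theorem, $H^1(\pmap S,\Z)$ is the group of continuous homomorphisms
$T(\pmap S)\to\Z$. This settles genus one. In genus zero, Proposition
\ref{prop:zero} identifies this group with
$\varinjlim_n\mathrm{Hom}(C(P_n)/R,\Z)$, and abstractly with
$\bigoplus_\N\prod_\N\Z$. A homomorphism $C(P_n)\to\Z$ is integration against a
measure supported in $P_n$. It kills $R$ exactly when the measure is balanced,
since taking $u=1$ shows that a balanced measure has total mass zero.
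\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take $n$ large, as in Section \ref{sec:shift}. Every element of $\clpmap S$ is
the product of an element of the perfect group $\cpmap S$ and an element of $U_n$.
The latter is a finite product of classes supported in once-punctured disks, which
are trivial, and of classes supported in chains. By Lemmas \ref{lem:fragment} and
\ref{lem:swindle}, it lies in $[\Gamma,\Gamma]$. Thus
$\clpmap S\subset[\Gamma,\Gamma]$, and (M4) gives
$H_1(\Gamma)=A_S\cong\Z^{k-1}$.

(2) The group $D(\Gamma)$ is cotorsion by Lemma \ref{lem:cotorsion}, and
$|\Gamma|\le2^{\aleph_0}$. Let $\iota$ and $\psi$ be as in Proposition
\ref{prop:lower}. The pure embedding $\psi\circ\iota$ factors through each of
$H_1(\Gamma)$, $H_1(\Gamma)_\tf$ and $D(\Gamma)_\tf$. So $\iota$ induces a pure
embedding of $\Pi$ in each of these groups. In particular, $\iota(\Pi)$ is a
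direct summand of $H_1(\Gamma)$, and Lemma \ref{lem:recognize} gives
$D(\Gamma)_\tf\cong\Pi$.

By Theorem \ref{thm:top} and (M4), the group $T(\Gamma)$ is torsion-free or
finite. If it is torsion-free, then \eqref{eq:ses} splits because $D(\Gamma)$ is
cotorsion. Hence $H_1(\Gamma)_\tf\cong T(\Gamma)\oplus\Pi$. If it is finite, then
$H_1(\Gamma)$ is cotorsion, and Lemma \ref{lem:recognize} gives
$H_1(\Gamma)_\tf\cong\Pi$.

It remains to find the torsion. For a finitely generated free group $F$, the group
$T(F^\N)=H_1(F)^\N$ is torsion-free. So the torsion subgroup of $H_1(F^\N)$ lies
in $D(F^\N)$, and it embeds in $D(\Gamma)$ by Proposition \ref{prop:lower}(2).
Kharlampovich and Myasnikov \cite[Theorem 3]{KM} proved that there are such a
group $F$ and elements $w_n\in[F,F]$ whose commutator lengths tend to infinity,
while those of the $w_n^2$ are bounded; see also \cite[\S1.2]{BFI}. For
$I\subset\N$, consider the sequence equal to $w_n$ for $n\in I$ and to $1$
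otherwise. Its class in $D(F^\N)$ has order at most two. Two sets give the same
class only if their symmetric difference is finite. This yields $2^{\aleph_0}$
elements of order two.
\end{proof}

\end{document}
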